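\documentclass[a4paper,10pt,leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{DZthm}{Theorem (Deift--Zhou)}
\newtheorem{RHP}{Riemann--Hilbert Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\T}{\mathsf{T}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The critical Ising chain without parametrices]{Long-time asymptotics of the autocorrelation function of the critical transverse Ising chain without parametrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hout, Miyahara, Newland, and Yattselev \cite{HMNY} found the logarithmic correction to the Deift--Zhou asymptotics for the autocorrelation function of the critical transverse Ising chain. We give a short proof of their theorem that needs no parametrices and no special functions. It also improves the error term from $\O(t^{-1/4})$ to $\O(t^{-1/2})$.
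\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

The transverse Ising chain at the critical magnetic field is the quantum spin system with Hamiltonian
\[
\mathcal H=-\frac12\sum_{l\in\Z}\big(\sigma_l^x\sigma_{l+1}^x+\sigma_l^z\big).
\]
Fix an inverse temperature $\beta\in(0,\infty)$, and let $\chi(t)=\langle\sigma_0^x(t)\sigma_0^x(0)\rangle_\beta$ be the thermal autocorrelation function. All we need to know about $\chi$ is the formula of McCoy, Perk, and Shrock \cite{MPS},\footnote{Reversing the sign convention for the time evolution replaces $\chi$ by $\overline\chi$. In Theorem~\ref{thm:main} this only conjugates the constant $C$.}
\[
\chi(t)=e^{-t^2/2}\det(I-\mathcal K_t),
\]
in which $\mathcal K_t$ is the operator on $L^2(-1,1)$ whose kernel is
\[
K_t(z,w)=g(z)\frac{\sin(\ic t(z-w))}{\pi(z-w)},\qquad g(z)=\tanh\big(\beta\sqrt{1-z^2}\big).
\]
In particular, $\chi$ is entire and $\chi(0)=1$. The kernel is integrable in the sense of Its, Izergin, Korepin, and Slavnov \cite{IIKS90}, which leads to the following problem. Subscripts $\pm$ always denote boundary values from the left and from the right of a contour, and all contours run from $-1$ to $1$.

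\begin{RHP}\label{rhp:Psi}
Determine a $2\times2$ matrix $\Psi(z)$ with these properties:
\begin{enumerate}
\item $\Psi$ is bounded and analytic in $\C\setminus[-1,1]$;
\item its boundary values on $(-1,1)$ are continuous and $\Psi_+=\Psi_-G$, where
\[
G(z)=\begin{pmatrix}1+g(z)&-g(z)e^{2tz}\\ g(z)e^{-2tz}&1-g(z)\end{pmatrix};
\]
\item $\Psi(z)=I+\Psi_1/z+\O(z^{-2})$ at infinity.
\end{enumerate}
\end{RHP}

We use the standard fact \cite{IIKS90,Deift,DZ} that, whenever $\chi(t)\neq0$, RHP~\ref{rhp:Psi} has a unique solution and\footnote{Explicitly, $K_t(z,w)=\mathbf e(z)^\T\mathbf f(w)/(z-w)$ with $\mathbf e(z)=\frac{\ic g(z)}{2\pi}(e^{tz},e^{-tz})^\T$ and $\mathbf f(w)=(e^{-tw},-e^{tw})^\T$. If $\mathbf F=(I-\mathcal K_t)^{-1}\mathbf e$, then $\Psi(z)=I-\int_{-1}^1\mathbf F(w)\mathbf f(w)^\T\frac{dw}{w-z}$. This is bounded because $\mathbf F$ is H\"older continuous and vanishes at $\pm1$. Finally, $\tr\big((I-\mathcal K_t)^{-1}\partial_t\mathcal K_t\big)=[\Psi_1]_{11}-[\Psi_1]_{22}=2[\Psi_1]_{11}$.}
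\begin{equation}\label{logder}
\frac{\chi'(t)}{\chi(t)}=-t-2[\Psi_1]_{11}.
\end{equation}
Nonlinear steepest descent applied to RHP~\ref{rhp:Psi} gave the rate of decay of $\chi$ in \cite{DZ}.

\begin{DZthm}
For large $t$,
\[
\chi(t)=\exp\big[ct+\O(\ln t)\big],\qquad c:=\frac1\pi\int_{-1}^1\ln|\tanh\beta\lambda|\,d\lambda.
\]
\end{DZthm}

Answering a question of Deift, Hout, Miyahara, Newland, and Yattselev \cite{HMNY} identified the $\O(\ln t)$ term up to a constant and an error $\O(t^{-1/4})$. They construct a global parametrix and two approximate local parametrices made of parabolic cylinder functions. They then evaluate two terms of the Neumann series for the error, and this requires a cancellation between integrals over different arcs. Logarithmic corrections of the same kind are known for the XX chain \cite{IIKS93} and for the Bose gas \cite{IIKV}. Recent treatments of a related determinant \cite{GKM,Gamayun} also rest on parabolic cylinder functions.

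We prove the theorem of \cite{HMNY} by a more elementary route, and with a smaller error.

\begin{theorem}\label{thm:main}
For every $\beta>0$ there is a constant $C\in\C$ such that
\[
\chi(t)=\exp\left[\frac t\pi\int_{-1}^1\ln|\tanh\beta\lambda|\,d\lambda+\frac{\ln^2(\tanh\beta)}{2\pi^2}\ln t+C+\O\big(t^{-1/2}\big)\right],\qquad t\to\infty.
\]
\end{theorem}

As in \cite{HMNY}, the constant $C$ is not evaluated. The proof has three steps. In Section~\ref{sec:deform} we pass to the variable $\lambda=\sqrt{1-z^2}$, open a single lens, and obtain an exact formula for $\chi'/\chi$ in terms of an operator with Cauchy kernel. In Section~\ref{sec:model} we study the operator obtained by freezing its coefficients at the tip of the lens. If the lens is thin, this model is a strict contraction, and by homogeneity its contribution is exactly a multiple of $1/t$. In Section~\ref{sec:compare} we compare the two operators in trace norm. The comparison controls $\ln\chi$ itself rather than its derivative, so the oscillating terms of $\chi'/\chi$ never have to be computed.

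Several ingredients come from earlier work. The lens, the scalar function $d$, and the pole created by the zero of $\tanh\beta\lambda$ are the counterparts of steps in \cite{DZ,HMNY}. The choice of variable was suggested by the Wiener--Hopf treatment of the X-ray edge problem \cite{ND}, and the resulting operator is of the type found in the Geronimo--Case and Borodin--Okounkov identity \cite{GC,BO}. The closest precedent for Sections~\ref{sec:model} and~\ref{sec:compare} is the paper of Basor and Widom \cite{BW} on Wiener--Hopf determinants. They too compare a Cauchy kernel with a homogeneous one, and we borrow their way of bounding trace norms by a Laplace integral. Lemma~\ref{lem:trace} is a variant of the leading term in Kac's formula \cite{Kac}. No asymptotic result from any of these papers is used.

\section{Deformations of RHP~\ref{rhp:Psi}}\label{sec:deform}

Throughout the paper we write
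\[
h(\lambda):=\tanh\beta\lambda,\qquad h_1:=h(1)=e^{-2\pi\eta},\qquad \gamma:=\tfrac12+2\ic\eta,
\]
so that $\eta>0$ and the coefficient of $\ln t$ in Theorem~\ref{thm:main} is $2\eta^2$. Since $0<h_1<1$, we can fix $\theta\in(0,\pi/4)$ so small that
\begin{equation}\label{theta}
\tan\theta<\frac{\pi}{2\beta}\qquad\text{and}\qquad q^2:=(1-h_1^2)\,h_1^{-2\theta/\pi}<1.
\end{equation}
Let $\Gamma^\pm$ be the broken line from $-1$ through $\pm\ic\tan\theta$ to $1$, and let $\Omega^\pm$ be the open triangle between $\Gamma^\pm$ and $[-1,1]$; see Figure~\ref{fig}. In the closed rhombus bounded by $\Gamma^+\cup\Gamma^-$, the function $h$ has no poles and vanishes only at $0$. In this section $t>0$ is fixed and $\chi(t)\ne0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3]
\draw[dashed] (-1,0)--(1,0);
\draw[thick] (-1,0)--(0,0.32)--(1,0)--(0,-0.32)--cycle;
\draw[thick,->] (-1,0)--(-0.5,0.16);
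\draw[thick,->] (-1,0)--(-0.5,-0.16);
\fill (0,0) circle (0.014);
\node[left] at (-1,0) {$-1$};
\node[right] at (1,0) {$1$};
\node at (0.06,0.06) {$0$};
\node at (0.5,0.27) {$\Gamma^+$};
\node at (0.5,-0.27) {$\Gamma^-$};
\node at (-0.18,0.12) {$\Omega^+$};
\node at (-0.18,-0.12) {$\Omega^-$};
\end{tikzpicture}
\caption{The lens. Each side makes the angle $\theta$ with the real axis.}
\label{fig}
\end{figure}

\subsection{Change of Variable}

Put $\hat\Psi(z):=\Psi(z)e^{tz\sigma_3}$, where $\sigma_3=\mathrm{diag}(1,-1)$, and let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $N=\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$. Then $N^2=0$ and
\begin{equation}\label{Psihat}
\hat\Psi_+=\hat\Psi_-(I+gN)\quad\text{on }(-1,1),\qquad \hat\Psi(-z)=\sigma_1\hat\Psi(z)\sigma_1.
\end{equation}
The symmetry follows from $\sigma_1G(-z)^{-1}\sigma_1=G(z)$ and the uniqueness of $\Psi$.

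Let $k(\lambda)=(\lambda^2-1)^{1/2}\sim\lambda$ and $m(\lambda)=k(\lambda)/(\lambda-1)$. Both are analytic off $[-1,1]$, and $z(\lambda):=-\ic k(\lambda)$ maps $\C\setminus[-1,1]$ onto itself. Define a row vector
\[
(u,v)(\lambda):=\tfrac12\big(1+m(\lambda),\,1-m(\lambda)\big)\,\hat\Psi(z(\lambda)).
\]
For $0<|\lambda|<1$ real, put $\zeta=\sqrt{1-\lambda^2}$ and $\epsilon=\sgn\lambda$. Then $z(\lambda\pm\ic0)=\pm\zeta-\ic\epsilon0$ and $\epsilon g(\zeta)=h(\lambda)$, so \eqref{Psihat} gives
\[
\hat\Psi(-\zeta-\ic\epsilon0)=\sigma_1\hat\Psi(\zeta+\ic\epsilon0)\sigma_1=\sigma_1\hat\Psi(\zeta-\ic\epsilon0)\big(I+h(\lambda)N\big)\sigma_1.
\]
Since $m_-=-m_+$, it follows that $(u,v)_-=(u,v)_+(I+hN)\sigma_1$. The matrix $(I+hN)\sigma_1=\left(\begin{smallmatrix}-h&1+h\\1-h&h\end{smallmatrix}\right)$ is its own inverse, and therefore
\begin{equation}\label{uv}
u_-=-hu_++(1-h)v_+,\qquad v_+=(1+h)u_-+hv_-.
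\end{equation}

\subsection{Opening of the Lens}

Let $\log h$ be the branch in $\Omega^-$ that is real on $(0,1)$. It equals $\ln|h|-\ic\pi$ on $(-1,0)$. Set
\[
d(\lambda):=\exp\left\{\frac1{2\pi\ic}\int_{-1}^1\frac{\log h(x)}{x-\lambda}\,dx\right\},\qquad W(\lambda):=\frac{d(\lambda)^2}{m(\lambda)}.
\]
Then $d_+=hd_-$, and $d(\lambda)=1+(1+\ic c)/(2\lambda)+\O(\lambda^{-2})$ at infinity. For $\im\lambda>0$ the path of integration can be moved to $\Gamma^-$. Hence $d$ continues from above to an analytic function without zeros near $0$, and below the real axis $d$ is this continuation divided by $h$.

To see what happens at $\pm1$, write
\[
W(\lambda)=\frac{k(\lambda)}{\lambda}\left(\frac{\lambda-1}{\lambda+1}\right)^{2\ic\eta}\exp\left\{\frac1{\pi\ic}\int_{-1}^1\frac{\ln(|h(x)|/h_1)}{x-\lambda}\,dx\right\}.
\]
The last density is even. It is also smooth near $\pm1$ and vanishes there, so its Cauchy integral is H\"older continuous at $\pm1$ with any exponent less than one. Thus, with the principal power and some $C_1\ne0$,
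\begin{equation}\label{W}
W(-\bar\lambda)=\overline{W(\lambda)},\qquad W(\lambda)=C_1(\lambda-1)^\gamma\big(1+\O(|\lambda-1|^{1/2})\big)\quad\text{as }\lambda\to1.
\end{equation}

Now put
\[
U_0:=e^{\ic t\lambda}\,\frac{ud}{m},\qquad V_0:=e^{-\ic t\lambda}\,\frac vd,\qquad a:=\frac{1-h}{h}\,W,\qquad b:=\frac{1+h}{h}\,\frac1W,
\]
and define
\[
U:=\begin{cases}U_0-ae^{2\ic t\lambda}V_0&\text{in }\Omega^+,\\U_0&\text{elsewhere},\end{cases}\qquad
V:=\begin{cases}V_0+be^{-2\ic t\lambda}U_0&\text{in }\Omega^-,\\V_0&\text{elsewhere}.\end{cases}
\]
Let $a_0$ be the limit of $\lambda a(\lambda)$ as $\lambda\to0$ in $\Omega^+$. It does not depend on $t$. We claim that $U$ and $V$ solve the following problem.

\begin{RHP}\label{rhp:UV}
Determine scalar functions $U$ and $V$ with these properties:
\begin{enumerate}
\item $V$ is analytic off $\Gamma^-$, and $U$ is analytic off $\Gamma^+$ except for at most a simple pole at $0$, with residue $-a_0V(0)$;
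\item $U_+-U_-=ae^{2\ic t\lambda}V$ on $\Gamma^+$ and $V_+-V_-=be^{-2\ic t\lambda}U$ on $\Gamma^-$;
\item $U=\O(1)$ and $V=\O(|\lambda\mp1|^{-1/2})$ as $\lambda\to\pm1$;
\item $U=1+U_1/\lambda+\O(\lambda^{-2})$ and $V=\O(\lambda^{-1})$ at infinity.
\end{enumerate}
\end{RHP}

Indeed, since $d_+=hd_-$ and $m_-=-m_+$, the two relations \eqref{uv} say exactly that $U$ and $V$ have no jump on $(-1,0)\cup(0,1)$. Near $0$, the functions $U_0$, $V_0$, and $\lambda a$ are bounded above the real axis, while $\lambda U_0$, $V_0/\lambda$, and $b/\lambda$ are bounded below it. So $V$ and $\lambda U$ are bounded near $0$, and letting $\lambda\to0$ from above gives the residue in (1). Property (2) holds by construction. For (3), note that $u,v=\O(1+|m|)$, that $|d|^2=|mW|$, and that $|W|\asymp|\lambda\mp1|^{1/2}$ by \eqref{W}. Finally, $k=\lambda-1/(2\lambda)+\O(\lambda^{-3})$ and $m=1+1/\lambda+\O(\lambda^{-2})$. Hence $e^{-\ic t\lambda}v=\O(\lambda^{-1})$ and
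\[
e^{\ic t\lambda}u=1+\frac{1+\ic t+2\ic[\Psi_1]_{11}}{2\lambda}+\O(\lambda^{-2}),\qquad \frac dm=1+\frac{\ic c-1}{2\lambda}+\O(\lambda^{-2}).
\]
This proves (4) and, by \eqref{logder}, shows that
\begin{equation}\label{U1}
\frac{\chi'(t)}{\chi(t)}=c+2\ic U_1.
\end{equation}

\subsection{Integral Representation}

Equip $Y:=\Gamma^-$ with arc length, and $X:=\Gamma^+\cup\{0\}$ with arc length plus a unit mass at $0$. Define $\phi(x)=e^{\ic tx}\phi_0(x)$ on $X$ and $\psi(y)=e^{-\ic ty}\psi_0(y)$ on $Y$ by
\[
\phi_0(x)^2\,|dx|=\frac{a(x)\,dx}{2\pi\ic}\quad\text{on }\Gamma^+,\qquad \phi_0(0)^2=a_0,\qquad \psi_0(y)^2\,|dy|=\frac{b(y)\,dy}{2\pi\ic}.
\]
Any measurable choice of the square roots will do here; we fix one in Section~\ref{sec:compare}. By Cauchy's formula, RHP~\ref{rhp:UV} gives
\begin{equation}\label{cauchy}
U(\lambda)=1+\int_X\frac{\phi(x)^2V(x)}{x-\lambda},\qquad V(\lambda)=\int_Y\frac{\psi(y)^2U(y)}{y-\lambda}.
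\end{equation}

We write $\langle F_1,F_2\rangle=\int F_1F_2$ without complex conjugation, $F_1\otimes F_2$ for the operator $F\mapsto F_1\langle F_2,F\rangle$, and ${}^\T$ for the transpose. A prime denotes $d/dt$. Let $A:L^2(X)\to L^2(Y)$ be the operator with kernel
\[
A(y,x):=\frac{\psi(y)\phi(x)}{x-y},\qquad\text{and let}\qquad Q:=AA^\T.
\]
The proof of Lemma~\ref{lem:compare} below, which does not use $U$ or $V$, shows that $A$ is bounded. Differentiating the kernel cancels its denominator, so that $A'=\ic\,\psi\otimes\phi$. This derivative is continuous in trace norm, and $Q'=\ic(\psi\otimes A\phi+A\phi\otimes\psi)$. Since $Q^\T=Q$, we get for $\|Q\|<1$ that
\begin{equation}\label{rank}
\tr\big((I+Q)^{-1}Q'\big)=2\ic\big\langle A\phi,(I+Q)^{-1}\psi\big\rangle.
\end{equation}

\begin{lemma}\label{lem:exact}
If $\chi(t)\ne0$ and $\|Q\|<1$, then $\chi'(t)/\chi(t)=c+\tr\big((I+Q)^{-1}Q'\big)$.
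\end{lemma}

\begin{proof}
Both $\phi V$ and $\psi U$ are $\O(|\lambda\mp1|^{-1/4})$ near $\pm1$, hence square integrable. By \eqref{cauchy},
\[
\psi U=\psi+A(\phi V),\qquad \phi V=-A^\T(\psi U),\qquad U_1=-\langle\phi,\phi V\rangle.
\]
Therefore $\psi U=(I+Q)^{-1}\psi$ and $U_1=\langle A\phi,(I+Q)^{-1}\psi\rangle$. Now use \eqref{U1} and \eqref{rank}.
\end{proof}

\section{Local Model}\label{sec:model}

For $r,s>0$ put $\xi=re^{-\ic\theta}$ and $\omega=se^{\ic\theta}$. Using principal powers, define
\[
\phi_*(r):=\xi^{\gamma/2}e^{-\ic t\xi},\qquad \psi_*(s):=\frac{\sqrt{1-h_1^2}}{2\pi}\,\omega^{-\gamma/2}e^{\ic t\omega},\qquad B(s,r):=\frac{\psi_*(s)\phi_*(r)}{\omega-\xi}.
\]
We regard $B$ as an operator on $H:=L^2(0,\infty)$, and write $B_0$ for its value at $t=0$. Note that $\im(\omega-\xi)=(r+s)\sin\theta$.

\subsection{Mellin Symbol}

\begin{lemma}\label{lem:norm}
For all $t\geq0$ we have $\|B\|\le q<1$.
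\end{lemma}

\begin{proof}
We have $B=e^{\ic t\omega}B_0e^{-\ic t\xi}$, and both exponentials have modulus at most one. So it suffices to consider $B_0$. The function $\sqrt{rs}\,B_0(s,r)$ depends only on $\ln(r/s)$, is continuous, and is $\O(e^{-|\ln(r/s)|/4})$. In logarithmic variables, $B_0$ is thus a convolution with an integrable function. Hence the kernel $|B_0|$ defines a bounded operator, and $\|B_0\|$ is the supremum over $\mu\in\R$ of the modulus of the symbol
\[
S(\mu):=\int_0^\infty B_0(1,r)\,r^{-1/2+\ic\mu}\,dr=\frac{\sqrt{1-h_1^2}}{2\pi}\,e^{-\ic\theta\gamma}\int_0^\infty\frac{r^{\alpha-1}\,dr}{e^{\ic\theta}-re^{-\ic\theta}},
\]
where $\alpha=\frac34+\ic(\eta+\mu)$. Euler's integral $\int_0^\infty r^{\alpha-1}(r+\rho)^{-1}dr=\pi\rho^{\alpha-1}/\sin\pi\alpha$, with $\rho=e^{\ic(2\theta-\pi)}$, shows that the last integral equals $2\pi\ic\,e^{\ic\theta(2\alpha-1)}/(e^{2\pi\ic\alpha}-1)$. As $2\alpha-1=\gamma+2\ic\mu$ and $e^{2\pi\ic\alpha}=-\ic h_1e^{-2\pi\mu}$, we obtain
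\begin{equation}\label{S}
S(\mu)=-\ic\sqrt{1-h_1^2}\;\frac{e^{-2\theta\mu}}{1+\ic h_1e^{-2\pi\mu}}.
\end{equation}
With $T=h_1^2e^{-4\pi\mu}$, this and \eqref{theta} give $|S(\mu)|^2=q^2\,T^{\theta/\pi}/(1+T)\le q^2$.
\end{proof}

The symbol of $B_0^\T$ is $S(-\mu)$, so that of $B_0B_0^\T$ is $P(\mu):=S(\mu)S(-\mu)$. By \eqref{S},
\begin{equation}\label{P}
P(\mu)=-\frac{1-h_1^2}{1-h_1^2+2\ic h_1\cosh2\pi\mu},\qquad \frac1{1+P(\mu)}=1-\ic\,\frac{\sinh2\pi\eta}{\cosh2\pi\mu}.
\end{equation}

\subsection{The Coefficient of $\ln t$}

Let $\overline B$ have the complex conjugate kernel, and set $Q_*:=BB^\T\oplus\overline B\,\overline B^{\T}$ on $H\oplus H$.

\begin{lemma}\label{lem:trace}
For all $t>0$ we have $\tr\big((I+Q_*)^{-1}Q_*'\big)=2\eta^2/t$.
\end{lemma}

\begin{proof}
Since $B'=\ic\,\psi_*\otimes\phi_*$, formula \eqref{rank} applies to $B$ as well. By Lemma~\ref{lem:norm}, the trace in question is therefore
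\[
2\re\sum_{n\ge1}(-1)^{n-1}J_n,\qquad J_n:=2\ic\big\langle\psi_*,(BB^\T)^{n-1}B\phi_*\big\rangle.
\]
Write $J_n$ as an integral over $s_1,r_1,\dots,s_n,r_n>0$. It converges absolutely because $|B_0|$ is bounded. Using $\psi_*(s_1)\phi_*(r_n)=(\omega_1-\xi_n)B(s_1,r_n)$, we get
\[
J_n=2\ic\int(\omega_1-\xi_n)\,e^{2\ic t\ell}\,\Pi,\qquad \ell:=\sum_{j=1}^n(\omega_j-\xi_j),\qquad \Pi:=\prod_{j=1}^nB_0(s_j,r_j)B_0(s_{j+1},r_j),
\]
where $s_{n+1}=s_1$. Both $\ell$ and $\Pi$ are invariant under cyclic shifts of the index $j$. Averaging over these shifts replaces $\omega_1-\xi_n$ by $\ell/n$.

Now $\ell$ and $\Pi$ are homogeneous of degrees $1$ and $-2n$, and $\im\ell>0$. Rescale all the other variables by $s_1$ and integrate over $s_1$ first. Since $\int_0^\infty2\ic\ell\,e^{2\ic ts_1\ell}\,ds_1=-1/t$, the result is
\[
J_n=-\frac1{nt}\int\Pi\big|_{s_1=1}=-\frac{(B_0B_0^\T)^n(1,1)}{nt}=-\frac1{2\pi nt}\int_\R P(\mu)^n\,d\mu,
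\]
where the last step is Fourier inversion in logarithmic variables. As $P$ is integrable and $|P|\le q^2<1$, we may sum under the integral. By \eqref{P}, the trace equals
\[
-\frac1{2\pi t}\int_\R\ln|1+P(\mu)|^2\,d\mu=\frac{E(2\pi\eta)}{4\pi^2t},\qquad E(\nu):=\int_\R\ln\frac{\cosh(x+\nu)\cosh(x-\nu)}{\cosh^2x}\,dx.
\]
Finally, $E(0)=0$ and $dE/d\nu=\int_\R\big(\tanh(x+\nu)-\tanh(x-\nu)\big)dx=4\nu$, so $E(\nu)=2\nu^2$.
\end{proof}

\section{Small Norm Estimate}\label{sec:compare}

\subsection{Comparison with the Local Model}

Parametrize the right halves of $\Gamma^+$ and $\Gamma^-$ by $x=1-\xi$ and $y=1-\omega$, where $0<r,s<1/\cos\theta$, and the left halves by $-\bar x$ and $-\bar y$. Extend all functions by zero to larger $r$ and $s$. Then $A$ becomes an operator from $H\oplus H\oplus\C$ to $H\oplus H$, and $Q$ acts on the same space as $Q_*$.

On the right halves we have $x-1=e^{\ic\pi}\xi$, $y-1=e^{-\ic\pi}\omega$, and $dx\,dy=|dx|\,|dy|$. By \eqref{W}, the functions $\phi_0^2$ and $\psi_0^2$ are constant multiples of $\xi^\gamma(1+\O(r^{1/2}))$ and $\omega^{-\gamma}(1+\O(s^{1/2}))$. The product of the two constants is
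\[
\frac1{(2\pi\ic)^2}\,\frac{1-h_1^2}{h_1^2}\,e^{2\pi\ic\gamma}=\frac{1-h_1^2}{4\pi^2},
\]
because $e^{2\pi\ic\gamma}=-h_1^2$. So the square roots can be chosen in such a way that, for some $C_2\neq0$,
\begin{equation}\label{local}
\phi=C_2e^{\ic t}\phi_*\big(1+\O(r^{1/2})\big),\qquad \psi=C_2^{-1}e^{-\ic t}\psi_*\big(1+\O(s^{1/2})\big).
\end{equation}
The error terms do not depend on $t$. They are valid for all $r,s>0$, since the bounds are trivial for $r,s$ away from $0$.

On the left halves we use $W(-\bar\lambda)=\overline{W(\lambda)}$ and $h(-\bar\lambda)=-\overline{h(\lambda)}$. The same computation gives \eqref{local} with $\overline{\phi_*}$, $-\overline{\psi_*}$, $e^{\mp\ic t}$ in place of $\phi_*$, $\psi_*$, $e^{\pm\ic t}$, and with another constant $C_2$. The minus sign is a choice of square root. It is made because the denominator of $A$ on these halves is $-\overline{(\omega-\xi)}$.

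\begin{lemma}\label{lem:compare}
The trace norm of $Q-Q_*$ is $\O(t^{-1/2})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Write
\[
A=\begin{pmatrix}A_{11}&A_{12}&p_1\\A_{21}&A_{22}&p_2\end{pmatrix},
\]
where the indices $1$ and $2$ refer to the right and left halves and the last column $p$ to the point $x=0$. We use $\|F_1\otimes F_2\|_1=\|F_1\|\,\|F_2\|$, together with
\[
\|\phi_*\|=\O(t^{-3/4}),\quad \|r^{1/2}\phi_*\|=\O(t^{-5/4}),\quad \|\psi_*\|=\O(t^{-1/4}),\quad \|s^{1/2}\psi_*\|=\O(t^{-3/4}).
\]
These hold for all $t>0$, because $|\phi_*|$ and $|\psi_*|$ are constant multiples of $r^{1/4}e^{-tr\sin\theta}$ and $s^{-1/4}e^{-ts\sin\theta}$.

\emph{Diagonal blocks.} The kernel of $A_{11}-B$ tends to zero pointwise as $t\to\infty$. Its derivative in $t$ is $\ic(\psi\otimes\phi-\psi_*\otimes\phi_*)$, which has trace norm $\O(t^{-3/2})$ by \eqref{local}. Integrating from $t$ to $\infty$ gives $\|A_{11}-B\|_1=\O(t^{-1/2})$. In the same way, $\|A_{22}-\overline B\|_1=\O(t^{-1/2})$.

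\emph{Off-diagonal blocks.} Here $x$ and $y$ lie on opposite sides of the rhombus. So there is a constant $\varepsilon$ of modulus one with $\re(\varepsilon x)=\sin\theta=-\re(\varepsilon y)$. The identity
\[
\frac1{x-y}=\varepsilon\int_0^\infty e^{-\tau\varepsilon x}e^{\tau\varepsilon y}\,d\tau
\]
expresses the block as an integral of rank-one operators. Its trace norm is thus at most $\|\phi|_{\Gamma^+}\|\,\|\psi\|/(2\sin\theta)=\O(t^{-1})$.

\emph{Last column.} We have $p(y)=-\phi_0(0)\psi(y)/y$ and $|y|\ge\sin\theta$, so $\|p\|=\O(t^{-1/4})$.

Let $\tilde A=(A_{ij})$. We have shown that $\|\tilde A-B\oplus\overline B\|_1=\O(t^{-1/2})$. Since $Q=\tilde A\tilde A^\T+p\otimes p$ and $\|B\|\le q$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:norm} and~\ref{lem:compare}, there is $t_0>0$ such that $\|Q\|<1$ for $t\ge t_0$. For these $t$ the Fredholm determinant
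\[
\Delta(t):=\det\big((I+Q)(I+Q_*)^{-1}\big)=\det\big(I+(Q-Q_*)(I+Q_*)^{-1}\big)
\]
is well defined and nonzero. Moreover, $\Delta(t)=1+\O(t^{-1/2})$, by the same two lemmas and the inequality $|\det(I+M)-1|\le e^{\|M\|_1}-1$. The derivatives $Q'$ and $Q_*'$ are continuous in trace norm. Hence $\Delta$ is continuously differentiable, and Lemmas~\ref{lem:exact} and~\ref{lem:trace} give
\[
\frac{\Delta'(t)}{\Delta(t)}=\tr\big((I+Q)^{-1}Q'\big)-\tr\big((I+Q_*)^{-1}Q_*'\big)=\frac{\chi'(t)}{\chi(t)}-c-\frac{2\eta^2}t
\]
at every $t\geq t_0$ with $\chi(t)\ne0$. The zeros of $\chi$ are isolated, so the continuous function $\chi(t)e^{-ct}t^{-2\eta^2}/\Delta(t)$ is constant on $[t_0,\infty)$. For the same reason the constant is not zero, and we call it $e^C$. Thus
\[
\chi(t)=e^{C+ct}\,t^{2\eta^2}\Delta(t)=\exp\big[ct+2\eta^2\ln t+C+\O(t^{-1/2})\big].
\]
Since $2\eta^2=\ln^2(\tanh\beta)/(2\pi^2)$, the theorem is proved. \qed

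\end{document}
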